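\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{url,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\vol}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The stochastic Pr\'ekopa-Leindler inequality]{A short proof of
  the stochastic Pr\'ekopa-Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Pivovarov and Rebollo Bueno showed that, for $\log$-concave
  functions, the Pr\'ekopa-Leindler inequality is the limit of a
  stochastic dominance between random approximations built from
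  finitely many points. The known proofs lift the functions to convex
  sets of higher dimension and then appeal to the rearrangement theorem
  of Rogers, Brascamp-Lieb-Luttinger and Christ. We give a short,
  self-contained proof that needs neither the lifting nor that theorem.
  It uses only Fubini's theorem and elementary properties of convex
  sets and Steiner symmetrization.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By the Brunn-Minkowski inequality, the volume of the sum of two convex
bodies $K,L\subseteq\R^n$ cannot increase when they are replaced by
Euclidean balls $K^*,L^*$ of the same volumes:
\begin{equation}\label{BM}
  \vol{K+L}\geq\vol{K^*+L^*};
\end{equation}
see \cite{Schneider}. Paouris and Pivovarov \cite{PP17} found that this
comparison is already present in finite samples. If $[K]_N$ is the
convex hull of $N$ independent uniform points in $K$, and different
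bodies are sampled independently, then
\begin{equation*}
  \Pro(\vol{[K]_N+[L]_M}>\alpha)\geq
  \Pro(\vol{[K^*]_N+[L^*]_M}>\alpha)\qquad(\alpha\geq0).
\end{equation*}
For a single body, the corresponding inequality between expected
volumes is due to Groemer \cite{Groemer}.

The functional counterpart of \eqref{BM} is the Pr\'ekopa-Leindler
inequality \cite{Leindler,Prekopa}. For $0<\lambda<1$ and integrable
Borel functions $f,g:\R^n\to[0,\infty)$, it bounds the integral of
\begin{equation*}
  (f\star_\lambda g)(v)=
  \sup\{f(x)^\lambda g(y)^{1-\lambda}:v=\lambda x+(1-\lambda)y\}
\end{equation*}
from below by $\norm{f}_1^\lambda\norm{g}_1^{1-\lambda}$. It also has a
form involving the symmetric decreasing rearrangements $f^*$ and $g^*$
(see Brascamp and Lieb \cite{BL} and Melbourne \cite{Melbourne}):
\begin{equation}\label{PL}
  \int_{\R^n}f\star_\lambda g\geq\int_{\R^n}f^*\star_\lambda g^*.
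\end{equation}

Pivovarov and Rebollo Bueno \cite{PRB1} obtained a finite-sample version
of \eqref{PL} in the following model. Let $f\geq0$ satisfy
$0<\norm{f}_1<\infty$, so that one can draw independent points
$(X_1,Z_1),\ldots,(X_N,Z_N)$ uniformly from
$\{(x,z):0<z<f(x)\}$. Set
\begin{equation}\label{model}
  [f]_N(x)=\exp\Bigl(\sup\bigl\{u:(x,u)\in
  \conv\{(X_i,\log Z_i)\}_{i=1}^N\bigr\}\Bigr),
\end{equation}
with value $0$ outside $\conv\{X_1,\ldots,X_N\}$. This is the smallest
$\log$-concave function lying above the sample. Different functions are
always sampled independently. The main theorem of \cite{PRB1} is the
following.

\begin{Th}\label{Th-PL}
  Let $f,g:\R^n\to[0,\infty)$ be $\log$-concave with finite positive
  integrals, let $0<\lambda<1$ and let $N,M\geq1$. For every
  $\alpha\geq0$,
  \begin{equation*}
    \Pro\left(\int_{\R^n}[f]_N\star_\lambda[g]_M>\alpha\right)\geq
    \Pro\left(\int_{\R^n}[f^*]_N\star_\lambda[g^*]_M>\alpha\right).
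  \end{equation*}
\end{Th}

The same paper contains a version for one function, which extends
Groemer's inequality.

\begin{Th}\label{Th-Groemer}
  Let $f:\R^n\to[0,\infty)$ be $\log$-concave with finite positive
  integral and let $N\geq1$. For every $\alpha\geq0$,
  \begin{equation*}
    \Pro\left(\int_{\R^n}[f]_N>\alpha\right)\geq
    \Pro\left(\int_{\R^n}[f^*]_N>\alpha\right).
  \end{equation*}
\end{Th}

Our purpose is to give a short and complete proof of both theorems.
They are stated in \cite{PRB1} for $N,M>n+1$ and $\alpha>0$, but these
restrictions play no role here.

The original proof truncates $f$ and $g$, approximates by $s$-concave
functions and, following Klartag \cite{Klartag}, passes to bodies of
revolution in $\R^{n+s}$. The simplest proof we know of is a later one
by the same authors \cite{PRB2}. It writes epigraphs in $\R^{n+1}$ as
$\mathcal{M}$-combinations of rays and applies the Rogers-Shephard
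theorem on linear parameter systems \cite{RS} to their slices.
Mar\'in Sola \cite{MS} has extended that method to quermassintegrals.
Each of these arguments is a reduction to Christ's form \cite{Christ} of
the rearrangement theorem of Rogers \cite{Rogers} and Brascamp, Lieb and
Luttinger \cite{BLL}, and much of the work lies in that theorem. Its
usual proof approximates measurable sets by finite unions of intervals,
slides the intervals together with the help of Brunn's concavity
principle, and reaches $\R^n$ through a selection theorem applied to
sequences of Steiner symmetrals.

The proof below has three steps, none of which uses these tools. First,
for fixed heights $Z_i$, we write the level sets of the random function
directly as linear images of fixed polytopes. Their chord lengths are
then maxima of linear forms. Second, given the heights, each $X_i$ is
uniform on a convex body. The effect of a Steiner symmetrization is
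therefore to center a box, and one inclusion of sets takes the place of
the approximation and sliding. Third, an averaging argument shows that
finitely many symmetrizations bring convex sets close to balls in
measure. We use this fact twice: it carries out the passage to balls,
and it gives the volume bound needed in the second step. Thus even the
Brunn-Minkowski inequality is not assumed.

The idea of fixing the heights comes from \cite{PRB1}, and that of
working level by level from \cite{PRB2,MS}. The other ingredients also
have precedents, which we indicate where they occur. What we add is the
direct route from these elementary observations to the theorems.

\section{Preliminaries}
\label{prelim}

We write $\vol{\cdot}$ for Lebesgue measure in the dimension given by
the context; in dimension zero it is counting measure. The closed ball
of radius $R$ about the origin is $B_R$. We will symmetrize both in
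$\R^n$ and in $\R^m$, where $m$ is the number of sample points, so in
this section the dimension is called $d$.

Let $K\subseteq\R^d$ be non-empty, compact and convex, and let
$\theta\in\Sp^{d-1}$. The \emph{chord} of $K$ over $y\in\theta^\perp$ is
$K\cap(y+\R\theta)$. Moving each non-empty chord along its line until
its midpoint lies in $\theta^\perp$ produces the Steiner symmetral
$S_\theta K$. This set is compact and convex, has volume $\vol{K}$, and
lies in every ball $B_R$ that contains $K$. For three such sets $K,L,D$,
\begin{equation}\label{midpoint}
  \tfrac12(K+L)\subseteq D\quad\Longrightarrow\quad
  \tfrac12(S_\theta K+S_\theta L)\subseteq S_\theta D.
\end{equation}
Indeed, if $K$ and $L$ have non-empty chords of lengths $l$ and $l'$
over $y$ and $y'$, then the chord of $D$ over $(y+y')/2$ contains a
segment of length $(l+l')/2$.

If $\vol{A}<\infty$, then $A^*$ denotes the open ball about the origin
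of volume $\vol{A}$. The symmetric decreasing rearrangement $f^*$ of an
integrable function $f\geq0$ is determined by
\begin{equation}\label{star}
  \{f^*>z\}=\{f>z\}^*\qquad(z>0);
\end{equation}
in particular $\norm{f^*}_1=\norm{f}_1$ (see \cite[Chapter 3]{LL}). When
$f$ is also $\log$-concave, $\{f>z\}$ is convex and has finite volume.
Such a set is either null, or bounded with non-empty interior. In the
latter case it differs by a null set from its closure, which is a convex
body.

\section{Level sets of random $\log$-concave functions}
\label{levels}

We begin by putting the random functions of both theorems into one form.
As in \cite{PP12}, we identify $(x_1,\ldots,x_m)\in(\R^n)^m$ with the
$n\times m$ matrix $X$ having these columns. For $z\in(0,\infty)^m$ and
$c\in\R^m$, write $z^c=z_1^{c_1}\cdots z_m^{c_m}$. Given a non-empty
compact convex set $C\subseteq\R^m$, define
\begin{equation}\label{T}
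  T_{X,z}(v)=\max\{z^c:c\in C,\ Xc=v\},\qquad
  F_z(X)=\int_{\R^n}T_{X,z}(v)\,dv,
\end{equation}
where $T_{X,z}=0$ outside $XC$. Since $C$ is compact, $T_{X,z}$ is
bounded with compact support, and $T_{X,z}(v)$ is upper semicontinuous
in $(X,z,v)$. Hence $F_z(X)$ is a finite Borel function of $(X,z)$.

Let $C_N=\conv\{e_1,\ldots,e_N\}\subseteq\R^N$. The points of the convex
hull in \eqref{model} are the pairs $(Xa,\log Z^a)$ with $a\in C_N$,
where $X=(X_1,\ldots,X_N)$ and $Z=(Z_1,\ldots,Z_N)$. Thus
\begin{equation}\label{one}
  [f]_N=T_{X,Z}\qquad\text{for }C=C_N.
\end{equation}
Next, let $(X',Z')$ and $(X'',Z'')$ be the samples for $f$ and $g$, and
put $X=(X',X'')$ and $Z=(Z',Z'')$. For $a\in C_N$, $b\in C_M$ and
$c=(\lambda a,(1-\lambda)b)$,
\begin{equation*}
  \lambda X'a+(1-\lambda)X''b=Xc,\qquad
  \bigl((Z')^a\bigr)^\lambda\bigl((Z'')^b\bigr)^{1-\lambda}=Z^c.
\end{equation*}
Maximizing over all $a,b$ with $Xc=v$ and using \eqref{one}, we get
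\begin{equation}\label{two}
  [f]_N\star_\lambda[g]_M=T_{X,Z}\qquad
  \text{for }C=\lambda C_N\times(1-\lambda)C_M.
\end{equation}

The next lemma separates the heights from the positions. It plays the
part of the slicing of epigraphs in \cite[Proposition 5.1]{PRB2} and
\cite[Lemma 3.1]{MS}.

\begin{Lemma}\label{layer}
  For $r>0$, let
  $C(r)=\{c\in C:\sum_ic_i\log z_i\geq\log r\}$. These sets are compact,
  convex and independent of $X$, and
  \begin{equation*}
    F_z(X)=\int_0^\infty\vol{XC(r)}\,dr.
  \end{equation*}
\end{Lemma}

\begin{proof}
  The set $C(r)$ is cut out of $C$ by one linear inequality. By
  \eqref{T}, $T_{X,z}(v)\geq r$ exactly when $v=Xc$ for some
  $c\in C(r)$. Thus $\{T_{X,z}\geq r\}=XC(r)$, and the formula follows
  from Fubini's theorem.
\end{proof}

\section{Symmetrization and Steiner convexity}
\label{symm}

Call $F:(\R^n)^m\to[0,\infty)$ \emph{Steiner convex} if, for all
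$\theta\in\Sp^{n-1}$ and $y_1,\ldots,y_m\in\theta^\perp$, the map
\begin{equation*}
  t\mapsto F(y_1+t_1\theta,\ldots,y_m+t_m\theta)
\end{equation*}
is even and convex on $\R^m$. (The term is used in \cite{PP17,PRB1} with
quasi-convexity in place of convexity.) For $X\mapsto\vol{XC}$ this
property is due to Paouris and Pivovarov \cite{PP12}, and it goes back
to Rogers and Shephard \cite{RS} and Groemer \cite{Groemer}. It can be
read off from a formula.

\begin{Prop}\label{convex}
  For each $z\in(0,\infty)^m$, the function $F_z$ is Steiner convex.
\end{Prop}

\begin{proof}
  Let $Y$ have columns $y_i\in\theta^\perp$ and let $X_t$ have columns
  $y_i+t_i\theta$, so that $X_tc=Yc+\langle t,c\rangle\theta$. The
  projection of the convex set $X_tC(r)$ onto $\theta^\perp$ is $YC(r)$
  for every $t$. Integrating the lengths of its chords gives
  \begin{equation*}
    \vol{X_tC(r)}=\int_{YC(r)}
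    \max\{\langle t,c-c'\rangle:c,c'\in C(r),\ Yc=Yc'=y\}\,dy.
  \end{equation*}
  The integrand is a maximum of linear forms in $t$, so it is convex.
  It is even because $c$ and $c'$ can be exchanged. Now integrate in $r$
  and use Lemma \ref{layer}.
\end{proof}

We turn to symmetrization. We measure how far a compact convex set is
from its ball by
\begin{equation*}
  \delta(K)=\vol{K\setminus K^*}=\vol{K^*\setminus K}
  =\vol{K}-\vol{K\cap K^*}.
\end{equation*}
To reduce $\delta$, we symmetrize along a translation that makes
$K\setminus K^*$ and $K^*\setminus K$ overlap. This choice of direction
is familiar from the compactness proofs in \cite{BLL,LL}. Keeping track
of the size of the overlap makes compactness unnecessary. Burchard and
Fortier \cite{BF} use an estimate of the same kind for random
polarizations.

\begin{Lemma}\label{round}
  Let $K_1,\ldots,K_m\subseteq\R^d$ be non-empty compact convex sets and
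  let $\varepsilon>0$. There is a finite composition $S$ of Steiner
  symmetrizations such that $\delta(SK_i)\leq\varepsilon$ for all $i$.
\end{Lemma}

\begin{proof}
  Choose $R>0$ so that $B_R$ contains the $K_i$, and hence all their
  iterated symmetrals. Let $K$ be any one of these sets, and put
  $E=K\setminus K^*$ and $H=K^*\setminus K$. Let $\theta\in\Sp^{d-1}$
  and $v\in\R\theta$. On a line $\ell$ parallel to $\theta$, the sets
  $S_\theta K$ and $K^*$ cut out concentric (possibly empty) intervals.
  Therefore
  \begin{align*}
    \vol{\ell\cap S_\theta K\cap K^*}
    &=\min\{\vol{\ell\cap K},\vol{\ell\cap K^*}\}\\
    &=\vol{\ell\cap K\cap K^*}+\min\{\vol{\ell\cap E},\vol{\ell\cap H}\}\\
    &\geq\vol{\ell\cap K\cap K^*}+\vol{\ell\cap E\cap(H+v)},
  \end{align*}
  where the last step uses $\ell+v=\ell$. Integrating over these lines,
  \begin{equation}\label{gain}
    \delta(S_\theta K)\leq\delta(K)-\vol{E\cap(H+v)}.
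  \end{equation}
  In particular, no symmetrization increases $\delta$. By Fubini's
  theorem,
  \begin{equation*}
    \int_{B_{2R}}\vol{E\cap(H+v)}\,dv=\vol{E}\vol{H}=\delta(K)^2.
  \end{equation*}
  So for some $v$, and $\theta$ with $v\in\R\theta$, the decrease in
  \eqref{gain} is at least $\delta(K)^2/\vol{B_{2R}}$.

  As long as one of the $m$ sets has $\delta>\varepsilon$, symmetrize
  all of them in the direction just found for that set. Each such step
  lowers the sum of the $m$ values of $\delta$ by at least
  $\varepsilon^2/\vol{B_{2R}}$. The sum is non-negative, so the process
  stops.
\end{proof}

Our first use of Lemma \ref{round} is the one case of the
Brunn-Minkowski inequality that we need. The argument is a variant of
the classical proof by symmetrization.

\begin{Lemma}\label{difference}
  If $A\subseteq\R^d$ is compact and convex, then
  $\vol{A}\leq\vol{\tfrac12(A-A)}$.
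\end{Lemma}

\begin{proof}
  We may assume $A\neq\emptyset$. Put $D=\frac12(A-A)$ and apply Lemma
  \ref{round} to the pair $A,-A$. By repeated use of \eqref{midpoint},
  \begin{equation*}
    SA\cap S(-A)\subseteq\tfrac12\bigl(SA+S(-A)\bigr)\subseteq SD.
  \end{equation*}
  Each of $SA$ and $S(-A)$ covers $A^*$ up to measure $\varepsilon$.
  Hence $\vol{D}=\vol{SD}\geq\vol{A}-2\varepsilon$ for every
  $\varepsilon>0$.
\end{proof}

The second use is the passage from convex bodies to balls. The
comparison of boxes \eqref{box} below is a case of Anderson's inequality
\cite{Anderson}, and we deduce it from an inclusion of sets in the same
way as he does.

\begin{Prop}\label{balls}
  Let $F:(\R^n)^m\to[0,\infty)$ be Borel and Steiner convex, and let
  $\alpha\geq0$. For measurable $K_1,\ldots,K_m\subseteq\R^n$, put
  \begin{equation*}
    V(K_1,\ldots,K_m)=
    \vol{\{F\leq\alpha\}\cap(K_1\times\cdots\times K_m)}.
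  \end{equation*}
  If the $K_i$ are convex bodies, then
  $V(K_1,\ldots,K_m)\leq V(K_1^*,\ldots,K_m^*)$.
\end{Prop}

\begin{proof}
  Fix $\theta\in\Sp^{n-1}$ and, for each $i$, a point $y_i$ in the
  projection of $K_i$ onto $\theta^\perp$. The vectors $t\in\R^m$ with
  $y_i+t_i\theta\in S_\theta K_i$ for all $i$ form a box $Q=-Q$. Those
  with $y_i+t_i\theta\in K_i$ for all $i$ form a translate $Q+p$. By
  Steiner convexity, the set
  \begin{equation*}
    W=\{t\in\R^m:F(y_1+t_1\theta,\ldots,y_m+t_m\theta)\leq\alpha\}
  \end{equation*}
  is closed, convex and origin-symmetric. Thus $A=W\cap(Q+p)$ satisfies
  $\frac12(A-A)\subseteq W\cap Q$, and Lemma \ref{difference} gives
  \begin{equation}\label{box}
    \vol{W\cap(Q+p)}\leq\vol{W\cap Q}.
  \end{equation}
  Integrating over $y_1,\ldots,y_m$, we obtain
  \begin{equation*}
    V(K_1,\ldots,K_m)\leq V(S_\theta K_1,\ldots,S_\theta K_m).
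  \end{equation*}

  Now take $S$ from Lemma \ref{round}. A point of $\prod_iSK_i$ outside
  $\prod_iK_i^*$ has, for some $i$, its $i$-th entry in
  $SK_i\setminus K_i^*$, a set of measure at most $\varepsilon$. Hence
  \begin{align*}
    V(K_1,\ldots,K_m)&\leq V(SK_1,\ldots,SK_m)\\
    &\leq V(K_1^*,\ldots,K_m^*)
    +\varepsilon\sum_{i=1}^m\prod_{j\neq i}\vol{K_j}.
  \end{align*}
  Since $\varepsilon>0$ is arbitrary, the proposition follows.
\end{proof}

\section{Main proofs}

Both theorems follow from one computation. Let $C\subseteq\R^m$ and
$F_z$ be as in \eqref{T}, and let $f_1,\ldots,f_m$ be $\log$-concave
with finite positive integrals. Draw independent points $(X_i,Z_i)$
uniformly under the graphs of the $f_i$, and independent points
$(X_i^*,Z_i^*)$ uniformly under the graphs of the $f_i^*$. Write $V_z$
for the quantity $V$ of Proposition \ref{balls} with $F=F_z$. By
Fubini's theorem and \eqref{star},
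\begin{align*}
  \Pro(F_Z(X)\leq\alpha)&=\frac{1}{\prod_i\norm{f_i}_1}
  \int_{(0,\infty)^m}V_z(\{f_1>z_1\},\ldots,\{f_m>z_m\})\,dz,\\
  \Pro(F_{Z^*}(X^*)\leq\alpha)&=\frac{1}{\prod_i\norm{f_i}_1}
  \int_{(0,\infty)^m}V_z(\{f_1>z_1\}^*,\ldots,\{f_m>z_m\}^*)\,dz.
\end{align*}
Fix $z$. If some $\{f_i>z_i\}$ is null, the first integrand vanishes.
Otherwise these sets are convex bodies up to null sets, and Propositions
\ref{convex} and \ref{balls} apply. In both cases the first integrand is
at most the second. Taking complements,
\begin{equation}\label{main}
  \Pro(F_Z(X)>\alpha)\geq\Pro(F_{Z^*}(X^*)>\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th-Groemer}]
  Take $m=N$, $C=C_N$ and $f_i=f$ for all $i$. By \eqref{one}, the
  random variables in \eqref{main} are $\int[f]_N$ and $\int[f^*]_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-PL}]
  Take $m=N+M$ and $C=\lambda C_N\times(1-\lambda)C_M$, with $f_i=f$ for
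  $i\leq N$ and $f_i=g$ for $i>N$. By \eqref{two}, the random variables
  in \eqref{main} are $\int[f]_N\star_\lambda[g]_M$ and
  $\int[f^*]_N\star_\lambda[g^*]_M$.
\end{proof}

\begin{Rem}
  We used $\log$-concavity only through the convexity of the sets
  $\{f_i>z_i\}$. Moreover, for the two sets $C$ above and $s\neq0$, one
  may replace $z^c$ by $(\sum_ic_iz_i^s)^{1/s}$, since $C(r)$ is still
  cut out of $C$ by a linear inequality. The same proof then gives the
  stochastic Borell-Brascamp-Lieb inequality of \cite{PRB2}, with
  $[f]_N$ understood as the smallest function above the sample that is
  concave for the power mean of order $s$, and with that mean used in
  the sup-convolution.
\end{Rem}

\end{document}
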